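\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\newcommand{\pmean}{\mathsf{pm}}
\newcommand{\smean}{\mathsf{sm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathrm{F}}

\begin{document}

\title{Brualdi's Conjecture on Permanents of Kronecker Products Holds in Large Orders}
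\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1966, Brualdi conjectured a sharp upper bound for the permanent of the Kronecker product of two nonnegative matrices. His bound says that the permanental mean is submultiplicative, and it contains the van der Waerden inequality as a limiting case. We prove the conjecture whenever the orders of both matrices exceed an absolute constant. In the same range, we confirm the cases of equality conjectured by Bochi, Iommi, and Ponce. Some restriction on the orders is necessary: when one factor has order two, we show that the bound holds precisely if the other has order at most three, and we find the best constant asymptotically.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Permanents} go back to Binet and Cauchy, and they obey very few of the identities enjoyed by determinants. For instance, if $A$ has order $n$ and $B$ has order $m$, then $\det(A\otimes B)=(\det A)^m(\det B)^n$, and there is no such formula for $\per(A\otimes B)$. Brualdi \cite{Bru} showed in 1966 that there is a least constant $K_{m,n}$ such that
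\begin{equation}\label{e.K}
(\per A)^m(\per B)^n\le \per(A\otimes B)\le K_{m,n}\,(\per A)^m(\per B)^n
\end{equation}
for all nonnegative $A$ and $B$. He conjectured that matrices with constant entries are extremal, that is,
\begin{equation}\label{e.Kvalue}
K_{m,n}=\frac{(mn)!}{(n!)^m\,(m!)^n}\,.
\end{equation}

The problem has a natural place in the theory of means. Bochi, Iommi, and Ponce \cite{BIP1} introduced the \emph{permanental mean} and the \emph{scaling mean}
\begin{equation}
\pmean(A)\coloneqq\Big(\frac{\per A}{n!}\Big)^{1/n},\qquad
\smean(A)\coloneqq\frac1{n^2}\inf_{x,y>0}\frac{x^\top Ay}{\prod_i(x_iy_i)^{1/n}}\,.
\end{equation}
The van der Waerden inequality, proved by Egorychev \cite{Ego} and Falikman \cite{Fal}, amounts to $\smean\le\pmean$. If $U_m$ is the $m\times m$ matrix of ones, then, by a limit formula going back to Friedland \cite{Fri},
\begin{equation}\label{e.Friedland}
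\smean(A)=\lim_{m\to\infty}\pmean(A\otimes U_m)\,.
\end{equation}
Symmetric means are essentially permanental means of special matrices, and for them \eqref{e.Friedland} produces the Hal\'asz--Sz\'ekely mean \cite{HS}. In \cite{BIP2}, Bochi, Iommi, and Ponce bound the error in that limit and ask whether repetition always lowers a symmetric mean. For general matrices, Brualdi's conjecture is a much broader assertion of this kind, since it reads
\begin{equation}\label{e.Brualdi}
\pmean(A\otimes B)\le\pmean(A)\,\pmean(B)\,.
\end{equation}
This reformulation appears in \cite{BIP1}, with the further conjecture that equality holds only if one factor has permanent zero or both have rank one. It is also observed there that \eqref{e.Brualdi} and \eqref{e.Friedland} together give back the van der Waerden inequality.

The closest earlier results that we know concern $B=U_2$. Bang \cite{Bang} proved that $\per(A\otimes U_2)\le4^n(\per A)^2$, which misses \eqref{e.Brualdi} by a factor of order $\sqrt n$. Recently Kunisky, Spielman, and Yu \cite{KSY} obtained the sharp constant $\binom{2n}{n}$ for real matrices of rank at most two. They also exhibited a nonnegative $4\times4$ matrix for which that constant fails. So the conjecture cannot be true in all orders.

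We prove that this failure is a phenomenon of small orders: \emph{inequality \eqref{e.Brualdi} holds, with the conjectured cases of equality, whenever $m$ and $n$ are both larger than an absolute constant}. No relation between $m$ and $n$ is required, and nothing is assumed about the matrices beyond nonnegativity. The constant is effective, but we have not computed it. We also decide the conjecture when one of the orders is $2$. The pairs whose smaller order is at least $3$ and lies below our constant remain open.

The proof compares the amounts by which $A$, $B$, and $A\otimes B$ exceed the van der Waerden bound. If one factor is far from uniform, these amounts are large, and an entropy argument is accurate enough. If both factors are close to uniform, then even a bounded error is unaffordable. In that case we bound the excess of $A\otimes B$ from above, and those of $A$ and $B$ from below, by spectral quantities.

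Here is the plan of the article. In Section~\ref{s.excess}, we state the main theorem and reduce it to inequalities valid in all orders. Section~\ref{s.entropy} contains the entropy argument. Sections~\ref{s.upper} and~\ref{s.lower} give the spectral bounds, which are combined in Section~\ref{s.spectral}. Section~\ref{s.two} deals with factors of order two.

\section{Presenting the excess}\label{s.excess}

\subsection{Definitions and main result}

Let $\Omega_n$ be the set of doubly stochastic $n\times n$ matrices, and let $J=J_n\coloneqq U_n/n$. We write $\one$ for the vector of ones, $\|\cdot\|_\F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The symbol $\le$ between matrices is meant entrywise. The letters $c$ and $C$ stand for positive \emph{absolute} constants, which may change from line to line. We assume throughout that $m,n\ge2$, and we make frequent use of the nonnegative function
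\begin{equation}
\varphi(t)\coloneqq t-1-\log t\,.
\end{equation}

\begin{definition}
The \emph{excess} of $A\in\Omega_n$ is
\begin{equation}
\delta(A)\coloneqq\log\frac{\per A}{n!/n^n}=n\log\frac{\pmean(A)}{\smean(A)}\,.
\end{equation}
We also put $\Delta(A)\coloneqq n+\log\per A$ and $s(A)\coloneqq\|A-J\|_\F^2$.
\end{definition}

We have $\delta(A)\ge0$ and $s(A)=\|A\|_\F^2-1\le n-1$. By Stirling's bounds,
\begin{equation}\label{e.Stirling}
0\le\Delta(A)-\delta(A)\le1+\tfrac12\log n\,.
\end{equation}
For $A\in\Omega_n$ and $B\in\Omega_m$, inequality \eqref{e.Brualdi} says that $\delta(A\otimes B)\le m\delta(A)+n\delta(B)$. We prove it with room to spare:

\begin{theorem}\label{t.main}
There exists $n_0$ such that the following holds for all $m,n\ge n_0$. If $A$ and $B$ are nonnegative matrices of orders $n$ and $m$, then
\[
\pmean(A\otimes B)\le\pmean(A)\,\pmean(B)\,,
\]
with equality if and only if one of them has permanent zero or both have rank one. In particular, $K_{m,n}$ is given by \eqref{e.Kvalue}. Furthermore, if $A$ and $B$ are doubly stochastic, then
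\begin{equation}\label{e.main}
\delta(A\otimes B)\le0.995\,\big(m\delta(A)+n\delta(B)\big)\,.
\end{equation}
\end{theorem}

\subsection{Inequalities valid in all orders}

The theorem rests on the next two results, whose proofs are postponed to Sections~\ref{s.entropy} and~\ref{s.spectral}.

\begin{theorem}\label{t.entropy}
For all $A\in\Omega_n$ and $B\in\Omega_m$,
\[
\Delta(A\otimes B)\le0.99\,\big(m\Delta(A)+n\Delta(B)\big)\,.
\]
\end{theorem}

\begin{theorem}\label{t.spectral}
Let $\psi(t)\coloneqq t\log(e/t)$, with $\psi(0)\coloneqq0$. For all $A\in\Omega_n$ and $B\in\Omega_m$,
\[
\delta(A\otimes B)\le C\Big[\frac{\log m}{m}+\psi\Big(\frac{s(B)}m\Big)\Big]m\delta(A)+C\Big[\frac{\log n}{n}+\psi\Big(\frac{s(A)}n\Big)\Big]n\delta(B)\,.
\]
\end{theorem}

We also need the following bound, proved in \S\ref{ss.Frobenius}:
\begin{equation}\label{e.Frobenius}
\delta(A)\ge c\,s(A)\,.
\end{equation}

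\begin{proof}[Proof of Theorem~\ref{t.main}]
Consider first doubly stochastic matrices, and let $\Sigma\coloneqq m\delta(A)+n\delta(B)$. By Theorem~\ref{t.spectral}, there is an absolute $\eta>0$ such that, for large $n_0$, the conditions $s(A)\le\eta n$ and $s(B)\le\eta m$ imply $\delta(A\otimes B)\le\Sigma/2$. If one of these conditions fails, then $\Sigma\ge c\eta mn$ by \eqref{e.Frobenius}. Theorem~\ref{t.entropy} and \eqref{e.Stirling} then give
\[
\delta(A\otimes B)\le0.99\,\Sigma+mn\Big(\frac{1+\log n}{n}+\frac{1+\log m}{m}\Big)\le0.995\,\Sigma\,,
\]
if $n_0$ is large enough. This proves \eqref{e.main}.

Now let $A$ and $B$ be merely nonnegative. Given a positive diagonal of $A\otimes B$, count how many times it uses each entry of $A$. These counts form $m$ times a doubly stochastic matrix. By Birkhoff's theorem, every entry used lies on a positive diagonal of $A$, and the same goes for $B$. So if $\per A\cdot\per B=0$, both sides of \eqref{e.Brualdi} vanish.

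Otherwise, we may erase the entries of $A$ and $B$ that lie on no positive diagonal, without changing either side. The resulting matrices become doubly stochastic after multiplying rows and columns by positive numbers \cite{SK}, and this operation affects both sides equally. So \eqref{e.Brualdi} follows from \eqref{e.main}. Equality holds exactly when $\Sigma=0$, that is, by \eqref{e.Frobenius}, when the scaled matrices are $J_n$ and $J_m$. This means that nothing was erased and that $A$ and $B$ have rank one.
\end{proof}

Taking $B=J_m$ in Theorem~\ref{t.spectral}, and using scaling and the continuity of both means \cite{BIP1}, we obtain an error bound for the repetition limit \eqref{e.Friedland}. It holds for every $n$.

\begin{corollary}
If $A$ is nonnegative and $\per A>0$, then
\[
1\le\frac{\pmean(A\otimes U_m)}{\smean(A)}\le\Big(\frac{\pmean(A)}{\smean(A)}\Big)^{C(\log m)/m}.
\]
In particular, $\pmean(A\otimes U_m)\le\pmean(A)$ once $m$ exceeds an absolute constant.
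\end{corollary}

\section{Comparison by entropy}\label{s.entropy}

Let $\KL(\cdot\|\cdot)$ denote relative entropy. For $t\in(0,1)$ and a probability vector $p$, define
\[
\omega(t)\coloneqq\frac{t\log(1/t)}{1-t}\,,\qquad
b(t)\coloneqq1+\frac{1-t}t\log(1-t)=\sum_{r\ge1}\frac{t^r}{r(r+1)}\,,\qquad
\beta(p)\coloneqq\sum_jp_jb(p_j)\,.
\]
We need two known facts. The first is the Bethe lower bound, derived by Gurvits from Schrijver's inequality \cite{Sch}; see \cite[Theorem~1.2]{GS}. It says that if $A,Q\in\Omega_n$ have rows $A_i$, $Q_i$, then
\begin{equation}\label{e.Bethe}
\Delta(A)\ge\sum_i\big[\beta(Q_i)-\KL(Q_i\|A_i)\big]\,.
\end{equation}
The second, due to Vontobel \cite[\S IV]{Von}, is that $p\mapsto\beta(p)-\KL(p\|a)$ is concave on the simplex, for each positive probability vector $a$.

The link between a Kronecker product and its factors is the following scalar inequality.

\begin{lemma}\label{l.scalar}
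If $p,q\in(0,1)$ and $0<x\le\min(p,q)$, then
\[
\omega(x)-\varphi(pq/x)\le0.99\,\big(b(p)+b(q)\big)\,.
\]
\end{lemma}

\begin{proof}
Write $g=\sqrt{pq}$ and $\sqrt x=tg$. Since $x\le g$, we have $g\le t^{-2}$. We claim that
\begin{equation}\label{e.claim}
\sqrt x-\varphi(t^{-2})\le g+g^2/4\,,
\end{equation}
that is, $g(t-1)-\varphi(t^{-2})\le g^2/4$. This is clear if $t\le1$. For $t>1$,
\[
\varphi(t^{-2})=\int_1^t(\tau-1)\,\frac{2(\tau+1)}{\tau^3}\,d\tau\,,
\]
so $\varphi(t^{-2})$ increases with $t$, while $\varphi(t^{-2})/(t-1)^2$ decreases. Moreover, $\varphi(4/9)=0.255\ldots>1/4$. If $t\le3/2$, it follows that $\varphi(t^{-2})\ge(t-1)^2$, which gives the claim. If $t\ge3/2$, then $g(t-1)\le(t-1)/t^2\le1/4<\varphi(t^{-2})$, which gives it again.

Next, $b(p)+b(q)\ge g+g^2/3$, and $\omega(x)/\sqrt x=y/\sinh y\le1$, where $y=\frac12\log(1/x)$. If $g\ge1/2$, then $g+g^2/4\le\frac{27}{28}(g+g^2/3)$, and the lemma follows from \eqref{e.claim}. If $g\le1/2$, then $x\le1/2$, so $\omega(x)/\sqrt x\le\sqrt2\log2<0.99$. The lemma then follows from \eqref{e.claim} multiplied by $0.99$.
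\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.entropy}]
By continuity, assume that $A$ and $B$ are positive. Let $M\coloneqq A\otimes B$. Choose a permutation $\pi$ of $[n]\times[m]$ with probability proportional to $\prod_rM_{r,\pi(r)}$, and let $P_{r,u}\coloneqq\P(\pi(r)=u)$. If $H$ denotes entropy, then
\[
\log\per M=H(\pi)+\sum_{r,u}P_{r,u}\log M_{r,u}\,.
\]

We bound $H(\pi)$ by the method of Radhakrishnan \cite{Rad}, in the weighted form used by Anari and Rezaei \cite{AR}. Give the rows independent uniform labels $t_r\in[0,1]$, and reveal the values $\pi(r)$ in decreasing order of label. Comparing the conditional law of $\pi(r)$ with the restriction of $P_r$ to the columns still available, we get
\[
H(\pi)\le\sum_r\E\log\frac{\sum_{r':\,t_{r'}\le t_r}P_{r,\pi(r')}}{P_{r,\pi(r)}}\,.
\]
Given $\pi$ and $t_r=t$, the numerator has mean $x+t(1-x)$, where $x=P_{r,\pi(r)}$. Since $\int_0^1\log(x+t(1-x))\,dt=\omega(x)-1$, Jensen's inequality yields
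\begin{equation}\label{e.Rad}
\Delta(M)\le\sum_r\Big[\sum_uP_{r,u}\,\omega(P_{r,u})-\KL(P_r\|M_r)\Big]\,.
\end{equation}

Fix a row $r=(i,k)$. Then $P_r$ is a distribution $(x_{jl})$ on $[n]\times[m]$, with marginals $p=p^r$ and $q=q^r$, say. Since $M_r=A_i\otimes B_k$,
\[
\KL(P_r\|M_r)=\sum_{j,l}x_{jl}\,\varphi(p_jq_l/x_{jl})+\KL(p\|A_i)+\KL(q\|B_k)\,.
\]
By Lemma~\ref{l.scalar} and the nonnegativity of relative entropy, the bracket in \eqref{e.Rad} is at most
\[
0.99\,\big[\beta(p^r)-\KL(p^r\|A_i)\big]+0.99\,\big[\beta(q^r)-\KL(q^r\|B_k)\big]\,.
\]
The vectors $Q_i\coloneqq\frac1m\sum_kp^{(i,k)}$ are the rows of a doubly stochastic matrix. By concavity and \eqref{e.Bethe}, the first terms add up to at most $0.99\,m\Delta(A)$. Symmetrically, the second terms add up to at most $0.99\,n\Delta(B)$.
\end{proof}

\begin{remark}
After scaling, Theorem~\ref{t.entropy} shows that $K_{m,n}\le e^{mn}$ in all orders.
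\end{remark}

\section{Upper bounds for the excess}\label{s.upper}

For $A\in\Omega_n$, let $X\coloneqq A-J$ and
\begin{equation}
\Gamma_0(A)\coloneqq-\log\det(I-X^\top X)\in[s(A),+\infty]\,.
\end{equation}
McCullagh \cite{McC} showed that $\delta\approx\Gamma_0/2$ for large matrices with entries of order $1/n$ and a spectral gap. Han and Niles-Weed \cite{HN1,HN2} obtained spectral upper bounds for the permanents of positive semidefinite doubly stochastic matrices. We borrow their use of complex Gaussian vectors. Since we need a version for complex matrices, we give a full proof. In this section, Gaussian vectors are complex, centered, and circularly symmetric.

\begin{lemma}\label{l.heat}
Let $0\preceq H\preceq\Sigma$ be Hermitian matrices of order $n$, and let $\xi$ be Gaussian with covariance $\Sigma$. Then, with $d\zeta$ denoting area,
\[
\int_{\mathbb C}\E\exp\Big(-\sum_i\varphi(|\zeta+\xi_i|^2)\Big)\,d\zeta\le\frac C{\sqrt n}\exp\big(-\tr H+C\tr H^2\big)\,.
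\]
\end{lemma}

\begin{proof}
Fix a smooth function $v$ on $\mathbb C$ which equals $\varphi(|w|^2)$ for $|w|\ge\frac12$, and satisfies $0<v(w)\le\varphi(|w|^2)$ for $|w|\le\frac12$. For $|w|\ge\frac12$, we have $v\ge(|w|-1)^2$, $\partial v=(|w|^2-1)/w$, and $\partial\bar\partial v=1$. So there is an absolute $C_0$ such that, everywhere,
\[
|\partial v|^2\le C_0v\,,\qquad\partial\bar\partial v\ge1-C_0v\,,\qquad v\ge(|w|-1)^2/C_0\,.
\]
Let $V(w)\coloneqq\sum_iv(w_i)$ and $\epsilon\coloneqq1/(4C_0)$.

Let $\Pi_t$ be the spectral projection of $H$ for $(t,\infty)$. Let $(\xi^t)_{0\le t\le\epsilon}$ be a Gaussian process with independent increments and covariance $\int_0^t\Pi_\tau\,d\tau=\min(H,t)$. Its generator is $\mathcal A_t=\sum_{i,j}(\Pi_t)_{ij}\partial_i\bar\partial_j$. Put
\[
\alpha_t\coloneqq1-2C_0t\,,\qquad\gamma_t\coloneqq\int_0^t\alpha_\tau\tr\Pi_\tau\,d\tau\,,\qquad\Psi_t\coloneqq\exp(-\alpha_tV-\gamma_t)\,.
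\]
Since $0\preceq\Pi_t\preceq I$ and $\frac12\le\alpha_t\le1$,
\[
\frac{\mathcal A_t\Psi_t}{\Psi_t}\le\sum_i|\partial v(w_i)|^2-\alpha_t\sum_i(\Pi_t)_{ii}\,\partial\bar\partial v(w_i)\le2C_0V-\alpha_t\tr\Pi_t=\frac{\partial_t\Psi_t}{\Psi_t}\,.
\]
All the derivatives involved are bounded. Therefore $t\mapsto\E\,\Psi_t(a+\xi^\epsilon-\xi^t)$ is nondecreasing for every $a\in\mathbb C^n$, and so
\[
\E\,e^{-V(a+\xi^\epsilon)}\le e^{-V(a)/2-\gamma_\epsilon}\,.
\]
An eigenvalue $h$ of $H$ contributes $\min(h,\epsilon)-C_0\min(h,\epsilon)^2\ge h-Ch^2$ to $\gamma_\epsilon$.

Since $\Sigma\succeq\min(H,\epsilon)$, we can write $\xi=\xi^\epsilon+\xi'$ with independent summands. Apply the last inequality with $a=\zeta\one+\xi'$. It remains to note that, by H\"older's inequality,
\[
\int_{\mathbb C}\prod_ie^{-v(\zeta+\xi'_i)/2}\,d\zeta\le\int_{\mathbb C}e^{-nv(\zeta)/2}\,d\zeta\le\frac C{\sqrt n}\,.\qedhere
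\]
\end{proof}

\begin{proposition}\label{p.complex}
If $Y$ is a complex $n\times n$ matrix of operator norm less than $1$ whose rows and columns sum to zero, then
\[
|\per(J+Y)|\le C\,\frac{n!}{n^n}\,\det(I-Y^*Y)^{-C}\,.
\]
\end{proposition}

\begin{proof}
By Wick's formula, $\per(PQ^*)=\E\prod_i(Pz)_i\overline{(Qz)_i}$ for a standard Gaussian vector $z$. The singular value decomposition and the Cauchy--Schwarz inequality give
\[
|\per(J+Y)|^2\le\per\big(J+(YY^*)^{1/2}\big)\,\per\big(J+(Y^*Y)^{1/2}\big)\,.
\]
So we may assume that $Y=H\succeq0$. Then $\per(J+H)=\E\prod_i|w_i|^2$ with $w=\zeta\one+\xi$, where the scalar $\zeta$ has density $\frac n\pi e^{-n|\zeta|^2}$, and $\xi\perp\one$ is an independent Gaussian vector with covariance $H$. We have
\[
\prod_i|w_i|^2=\exp\Big(-n+n|\zeta|^2+\|\xi\|^2-\sum_i\varphi(|w_i|^2)\Big)\,.
\]
The factor $e^{n|\zeta|^2}$ cancels the exponential in the density of $\zeta$. The factor $e^{\|\xi\|^2}$ changes the covariance of $\xi$ to $H(I-H)^{-1}\succeq H$, and multiplies the total mass by $\det(I-H)^{-1}$. By Lemma~\ref{l.heat},
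\[
\per(J+H)\le C\sqrt n\,e^{-n}\det(I-H)^{-1}\exp\big(-\tr H+C\tr H^2\big)\,.
\]
To conclude, use $\sqrt n\,e^{-n}\le n!/n^n$, together with $e^{-h}/(1-h)\le1/(1-h^2)$ and $e^{h^2}\le1/(1-h^2)$ for $0\le h<1$.
\end{proof}

\begin{corollary}\label{c.upper}
There is an absolute $s_0>0$ such that $s(A)/4\le\delta(A)\le2s(A)$ whenever $s(A)\le s_0$. Furthermore, $\delta(A)\le C\,\Gamma_0(A)$ for every $A\in\Omega_n$.
\end{corollary}

\begin{proof}
Let $s=s(A)$. Since the rows and columns of $X$ sum to zero,
\[
\frac{n^n}{n!}\per(J+zX)=1+\frac{ns}{2(n-1)}\,z^2+O(z^3)\,.
\]
By Proposition~\ref{p.complex}, this polynomial is bounded by $C$ on the disk $|z|^2s\le\frac12$. If $s\le\frac18$, Cauchy's estimates show that its terms of degree at least $3$ add up, at $z=1$, to at most $Cs^{3/2}$ in modulus. This proves the first assertion, and also the second one when $s\le s_0$. If $s>s_0$, then $\Gamma_0(A)>s_0$, and the bound $\delta\le C+C\Gamma_0$ of Proposition~\ref{p.complex} suffices.
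\end{proof}

\section{Lower bounds for the excess}\label{s.lower}

The quantity $\Gamma_0$ is infinite for decomposable matrices, so it cannot serve as a lower bound for $\delta$. We temper it by a diagonal term. For $A\in\Omega_n$, write $s=s(A)$, let $D$ be the diagonal part of $A^\top A$, and put
\begin{equation}
L\coloneqq I-A^\top A\,,\qquad\mathcal L\coloneqq L+J+D=I-X^\top X+D\,.
\end{equation}
Then $L$ is a graph Laplacian with $0\preceq L\preceq I$, while $I/n\preceq D\preceq I$ and $\tr D=1+s$. Let $\lambda_1,\dots,\lambda_n\ge1/n$ be the eigenvalues of $\mathcal L$, and define
\begin{equation}
\ell(A)\coloneqq\sum_l\log^+(1/\lambda_l)\,.
\end{equation}
The aim of this section is the following estimate.

\begin{proposition}\label{p.lower}
For every $A\in\Omega_n$, we have $\delta(A)\ge c\,\big(s(A)+\ell(A)\big)$.
\end{proposition}

By continuity, we may and do assume that $A$ is positive. We follow Gurvits's proof \cite{Gur} of the van der Waerden inequality, and measure what is lost at each step.

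\subsection{Stable polynomials}

A real polynomial is \emph{stable} if it does not vanish when all variables lie in the open upper half-plane. Products, partial derivatives, and real specializations of stable polynomials are stable or zero \cite{Wag}.

Call $p(x_1,\dots,x_k)$ \emph{balanced} if it is stable and homogeneous of degree $k$, all monomials of degree $k$ have positive coefficients, $p(\one)=1$, and $\nabla p(\one)=\one$. Such a $p$ is the generating function of a random vector $S\in\mathbb Z_{\ge0}^k$ with mean $\one$ and $\sum_aS_a=k$.

We use the solution of the Lax conjecture \cite{HV,LPR} in the following form: given $x,u\in\R^k$, there are real symmetric $k\times k$ matrices $\hat x$, $\hat u$ such that
\begin{equation}\label{e.Lax}
p(r\one+r'x+r''u)=\det(rI+r'\hat x+r''\hat u)\quad\text{for all }r,r',r''.
\end{equation}
The spectrum of $\hat u$ lies in $[\min_au_a,\max_au_a]$, because $p$ has no positive zeros. Expanding $\log p$ at $\one$, we find
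\begin{equation}\label{e.moments}
\tr\hat u=\sum_au_a\,,\qquad\tr\hat u^2=\|u\|^2-\Var\langle u,S\rangle\,.
\end{equation}
As $\tr\hat u^2\ge(\tr\hat u)^2/k$, the matrix
\begin{equation}\label{e.R}
R\coloneqq I-J_k-\Cov(S)\qquad\text{satisfies}\qquad0\preceq R\preceq I\,.
\end{equation}
For distinct coordinate vectors $x=e_a$ and $u=e_b$, polarization of \eqref{e.moments} gives $\Cov(S_a,S_b)=-\tr\hat x\hat u\le0$. Since $\sum_aS_a$ is constant, it follows that
\begin{equation}\label{e.Dirichlet}
\Var\langle u,S\rangle=\sum_{a<b}|\Cov(S_a,S_b)|\,(u_a-u_b)^2\,.
\end{equation}

Let $g_k\coloneqq(1-1/k)^{k-1}$, with $g_1\coloneqq1$. Then $g_k\ge1/e$ and $g_1\cdots g_k=k!/k^k$. Since $(1-t)\log(1-t)$ has second derivative at least $1$, every probability vector $(t_1,\dots,t_k)$ satisfies
\begin{equation}\label{e.convex}
\sum_i(1-t_i)\log(1-t_i)\ge\log g_k+\frac12\sum_i\Big(t_i-\frac1k\Big)^2\,.
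\end{equation}

\begin{lemma}\label{l.stable}
Let $p$ be balanced and $x>0$. Put $\Phi(x)\coloneqq\log p(x)-\sum_a\log x_a$.
\begin{enumerate}
\item[(a)] If $\chi\colon\R\to[-1,1]$ is $1$-Lipschitz and $u_a=\chi(\log x_a)$, then $\Var\langle u,S\rangle\le C\Phi(x)$.
\item[(b)] For each $j$,
\[
\log\big(\partial_jp(x)|_{x_j=0}\big)-\sum_{a\ne j}\log x_a\ge\log g_k+c\,R_{jj}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by expressing $p(x)$ through a doubly stochastic matrix, an idea found in \cite{GL}. Write $p(x+r\one)=\prod_i(r+\eta_i)$, so that the numbers $\eta_i>0$ are the eigenvalues of $\hat x$. Let $P_i$ be the projection on the full eigenspace of $\eta_i$, and put $(Wu)_i\coloneqq\tr(P_i\hat u)/\tr P_i$. Differentiating \eqref{e.Lax}, we get
\[
\sum_au_a\,\partial_a\log p(x+r\one)=\sum_i\frac{(Wu)_i}{r+\eta_i}\,.
\]
Hence $Wu$ is linear in $u$ and does not depend on the choice of $\hat x$ and $\hat u$. The matrix $W$ is nonnegative, because $u\ge0$ implies $\hat u\succeq0$. Its columns sum to $1$, by \eqref{e.moments}. Taking $\hat u=I$ and $\hat u=\hat x$, we see that $W\one=\one$ and $Wx=\eta$. Therefore
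\begin{equation}\label{e.Phi}
\Phi(x)=\sum_{i,a}W_{ia}\log(\eta_i/x_a)=\sum_{i,a}W_{ia}\,\varphi(x_a/\eta_i)\,.
\end{equation}

(a) We have $\tr\hat u^2\ge\|Wu\|^2$, so \eqref{e.moments} gives
\[
\Var\langle u,S\rangle\le\sum_i\Big[\sum_aW_{ia}u_a^2-(Wu)_i^2\Big]\le\sum_{i,a}W_{ia}\big(u_a-\chi(\log\eta_i)\big)^2\,.
\]
Now use \eqref{e.Phi} and $\varphi(t)\ge c\min(1,\log^2t)$.

(b) The case $k=1$ is trivial, so let $k\ge2$. The left-hand side does not depend on $x_j$. As $x_j$ runs from $0$ to $\infty$, the quantity $x_j\partial_j\log p(x)$ runs from $0$ to $k$; choose $x_j$ so that it equals $1$. By homogeneity, we may then rescale $x$ so that $x_j=1$.

Take $u=e_j$, so that $0\preceq\hat u\preceq I$, and let $Z\coloneqq\hat u^{1/2}\hat x^{-1}\hat u^{1/2}$. Then $p(x+re_j)=p(x)\det(I+rZ)$, and the eigenvalues $t_i$ of $Z$ form a probability vector. By the weighted AM--GM inequality,
\[
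\partial_jp(x)|_{x_j=0}=p(x)\sum_it_i\prod_{l\ne i}(1-t_l)\ge p(x)\prod_i(1-t_i)^{1-t_i}\,.
\]
By \eqref{e.convex}, the left-hand side of (b) is at least
\[
\log g_k+\Phi(x)+\tfrac12\|Z-I/k\|_\F^2\,.
\]
On the other hand, $R_{jj}=\|\hat u-I/k\|_\F^2$ by \eqref{e.moments}. So it is enough to show that $\|Z-\hat u\|_\F^2\le C\Phi(x)$.

Keeping only the terms $a=j$ in \eqref{e.Phi}, we get $\tr\big(\hat u\,\varphi(\hat x^{-1})\big)\le\Phi(x)$. Split $\hat x^{-1}-I=Y_1+Y_2$ according to whether the eigenvalues of $\hat x^{-1}$ are at most $2$ or larger than $2$. Then $Y_1^2\preceq C\varphi(\hat x^{-1})$ and $0\preceq Y_2\preceq C\varphi(\hat x^{-1})$, whence
\[
\|\hat u^{1/2}Y_1\hat u^{1/2}\|_\F^2\le\tr(\hat uY_1^2)\le C\Phi(x)\,,\qquad
\|\hat u^{1/2}Y_2\hat u^{1/2}\|_\F\le\tr(\hat uY_2)\le C\Phi(x)\,.
\]
This suffices if $\Phi(x)\le1$. Otherwise, use $\|Z-\hat u\|_\F\le2$.
\end{proof}

\subsection{Removing columns one at a time}

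For $K\subseteq[n]$ with $|K|=k$, let $p_K$ be the coefficient of $\prod_{j\notin K}x_j$ in $\prod_i\sum_ja_{ij}x_j$. It is a stable polynomial in $(x_j)_{j\in K}$, homogeneous of degree $k$, with all coefficients positive. Define
\[
F_K(f)\coloneqq\log p_K(e^f)-\sum_{j\in K}f_j\,,\qquad\kappa(K)\coloneqq\min_fF_K(f)\,.
\]
Then $\kappa([n])=0$ by the AM--GM inequality, and $\kappa(\varnothing)=\log\per A$.

For $K\neq\varnothing$, fix a minimizer $h=h^K$. The polynomial $p_K(e^hx)/p_K(e^h)$ is balanced. Let $S^K$ and $R^K$ be its random vector and its matrix \eqref{e.R}. Its function $\Phi$ satisfies $\Phi(e^{f-h})=F_K(f)-\kappa(K)$, and Lemma~\ref{l.stable}(b) becomes
\begin{equation}\label{e.step}
\kappa(K\smallsetminus\{j\})\ge\kappa(K)+\log g_k+c\,R^K_{jj}\qquad(j\in K)\,.
\end{equation}
Discarding the last term and iterating, we obtain
\begin{equation}\label{e.kappa}
\kappa(K)\ge-(n-k)\,,\qquad\log\per A\ge\kappa(K)+\log(g_1\cdots g_k)\,.
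\end{equation}
Keeping it, and removing the columns in random order, we obtain
\begin{equation}\label{e.chain}
\delta(A)\ge c\sum_{k=1}^n\frac1k\,\E_k\tr R^K\,,
\end{equation}
where $\E_k$ is the average over all $K$ of cardinality $k$.

\subsection{The Frobenius term}\label{ss.Frobenius}

Here we prove \eqref{e.Frobenius}. We use a theorem of Anari and Oveis Gharan \cite[Theorem~1.1]{AO}. If $P$ and $Q$ are multiaffine stable polynomials with nonnegative coefficients, and $\alpha$ has entries in $(0,1)$, then the inner product of their coefficient vectors is at least
\[
\prod_e\alpha_e^{\alpha_e}(1-\alpha_e)^{1-\alpha_e}\cdot\inf_{y>0}\frac{P(y)}{y^\alpha}\cdot\inf_{z>0}\frac{Q(z)}{z^\alpha}\,.
\]
Fix $K$ and $x>0$, and take $\alpha=(a_{ij})_{i\in[n],\,j\notin K}$ and
\[
P(y)=\prod_i\Big(\sum_{j\in K}a_{ij}x_j+\sum_{j\notin K}a_{ij}y_{ij}\Big)\,,\qquad Q(z)=\prod_{j\notin K}\sum_iz_{ij}\,.
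\]
The inner product is $p_K(x)$. By the AM--GM inequality, $P(y)\ge y^\alpha\prod_{j\in K}x_j$ and $Q(z)\ge(z/\alpha)^\alpha$. Using \eqref{e.convex}, we deduce that
\[
\kappa(K)\ge\sum_{j\notin K}\sum_i(1-a_{ij})\log(1-a_{ij})\ge\sum_{j\notin K}\big(\log g_n+\tfrac12\|Xe_j\|^2\big)\,.
\]

Assume that $s>0$. Let $r\coloneqq\lceil n\min(s,1)/8\rceil\le n/2$, and let the complement of $K$ consist of the $r$ columns of $X$ of largest norm. For $l\ge2$, the derivative of $\log g_l$ with respect to $l$ is at least $-1/l^2$. So \eqref{e.kappa} gives
\[
\delta(A)\ge\frac{rs}{2n}-\sum_{l=n-r+1}^n\log\frac{g_l}{g_n}\ge\frac{rs}{2n}-\frac{2r(r-1)}{n^2}\ge\frac{rs}{4n}\ge\frac{s\min(s,1)}{32}\,.
\]
This proves \eqref{e.Frobenius} for $s\ge s_0$, and Corollary~\ref{c.upper} covers the case $s\le s_0$. \qed

\subsection{The small eigenvalues}

Fix $k\ge1$ and write $\theta\coloneqq k/n$. The indicator vector of the random set $K$ satisfies
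\begin{equation}\label{e.sampling}
\E_k\,\one_K\one_K^\top\preceq\theta^2\one\one^\top+\theta I\,.
\end{equation}
We first show that a function which varies little along $A$ has small variance under $S^K$. Vectors indexed by $[n]$ are restricted to $K$ when necessary.

\begin{lemma}\label{l.variance}
For every $f\in[-1,1]^n$,
\[
\E_k\Var\langle f,S^K\rangle\le C\langle f,Lf\rangle+C\theta^{-2}(1+s)\,.
\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix $(a_{ij}e^{f_j})$ with its rows normalized to have sum $1$. Then $\|M\|_\F^2\le C(1+s)$. Let each row $i$ choose a column independently according to $M_i$, and let $Z$ be the probability that every column outside $K$ is chosen exactly once. Then $F_K(f)=F_{[n]}(f)+\log Z$, and since $f$ is bounded,
\[
F_{[n]}(f)=\sum_i\log\sum_ja_{ij}e^{f_j-(Af)_i}\le C\sum_{i,j}a_{ij}\big(f_j-(Af)_i\big)^2=C\langle f,Lf\rangle\,.
\]

Let us estimate $Z$. Merge the columns in $K$ into a single option, of weight $\mu_i\coloneqq\sum_{j\in K}M_{ij}$ in row $i$. Raise this weight to $\max(\mu_i,\theta/2)$ and renormalize the rows. If $Z'$ is the probability of the same event in the new experiment, then $\log Z\le\log Z'+\sum_i(\theta/2-\mu_i)^+$. By \eqref{e.sampling},
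\[
\E_k\sum_i(\theta/2-\mu_i)^+\le\frac1{2\theta}\sum_i\E_k(\mu_i-\theta)^2\le\tfrac12\|M\|_\F^2\,.
\]

In the new experiment, examine the columns $j\notin K$ in order. Let $N$ be the number of rows choosing $j$, conditioned on each earlier column being chosen exactly once. The generating function of $N$ comes from a product of affine forms by differentiation and specialization, so it has only real roots. Hence $N$ is a sum of independent Bernoulli variables, with parameters $t_l$ of sum $\mu$, say. Using $e^t\le1+2t$ on $[0,1]$, we get
\[
\P(N=1)\le e^{-\mu}\sum_lt_le^{t_l}\le e^{-1}+2\sum_lt_l^2=e^{-1}+2(\E N-\Var N)\,.
\]
If we further condition on which rows chose the earlier columns, then each remaining row $i$ chooses $j$ independently, with probability at most $2M_{ij}/\theta$. By the law of total variance, $\E N-\Var N\le4\theta^{-2}\sum_iM_{ij}^2$. Multiplying over $j$, we obtain
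\[
\log Z'\le-(n-k)+C\theta^{-2}\|M\|_\F^2\,.
\]
Together with the first inequality in \eqref{e.kappa}, this shows that
\begin{equation}\label{e.flat}
\E_k\big[F_K(f)-\kappa(K)\big]\le C\langle f,Lf\rangle+C\theta^{-2}(1+s)\,.
\end{equation}

It remains to pass from \eqref{e.flat} to a variance, although we have no control on the size of $h=h^K$. Since $|f_a-f_b|\le2$,
\[
|f_a-f_b|\le C\big|e^{\mathrm if_a}-e^{\mathrm if_b}\big|\le C\big|e^{\mathrm i(f_a-h_a)}-e^{\mathrm i(f_b-h_b)}\big|+C\big|e^{-\mathrm ih_a}-e^{-\mathrm ih_b}\big|\,.
\]
Insert this in \eqref{e.Dirichlet}, and apply Lemma~\ref{l.stable}(a) with $\chi=\cos$ and $\chi=\sin$, at $x=e^{f-h}$ and at $x=e^{-h}$. The result is
\[
\Var\langle f,S^K\rangle\le C\big[F_K(f)-\kappa(K)\big]+C\big[F_K(0)-\kappa(K)\big]\,.
\]
We conclude by \eqref{e.flat}, applied to $f$ and to $0$.
\end{proof}

Let $N(\lambda)$ be the number of eigenvalues of $\mathcal L$ that do not exceed $\lambda$. Since $\mathcal L\succeq I-X^\top X$, we have $N(1/2)\le2s$.

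\begin{lemma}\label{l.modes}
If $\theta\le1/2$, then $\E_k\tr R^K\ge N(\theta^8)-C\theta s$.
\end{lemma}

\begin{proof}
Let $\lambda\coloneqq\theta^8$ and $N\coloneqq N(\lambda)$. We may assume that $N\ge1$. Then $\lambda\ge1/n$, $N\le2s$, and $s\ge1/2$. Let $\Pi$ be the spectral projection of $\mathcal L$ for $[0,\lambda]$, and let $\Pi_K$ be its principal submatrix on $K$. We have
\[
\tr(\Pi L)+\tr(\Pi J)+\tr(\Pi D)\le\lambda N\,,
\]
and each term is nonnegative. From $e_j=A^\top Ae_j+Le_j$ and $(A^\top A)^2\preceq A^\top A$, we get $\Pi_{jj}=\|\Pi e_j\|^2\le2D_{jj}+2\|\Pi Le_j\|^2$. Since $\Pi_{jj}\le1$ and $L^2\preceq L$,
\begin{equation}\label{e.deloc}
\sum_j\Pi_{jj}^2\le2\tr(\Pi D)+2\tr(\Pi L)\le2\lambda N\,.
\end{equation}

Let $\zeta$ be a real centered Gaussian vector with covariance $\lambda^{-1/2}\Pi$, independent of $K$, and let $f_j\coloneqq\sin\zeta_j$. As $L$ is a Laplacian, $\E\langle f,Lf\rangle\le\E\langle\zeta,L\zeta\rangle\le N$. By \eqref{e.deloc} and $|t-\sin t|\le t^2/2$, we have $\E\|\zeta-f\|^2\le2N$. Using Lemma~\ref{l.variance} and $\Cov(S^K)\preceq I$, and taking variances with respect to $S^K$ only, we obtain
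\[
\E_k\tr\big(\Cov(S^K)\,\Pi_K\big)=\lambda^{1/2}\,\E\,\E_k\Var\langle\zeta,S^K\rangle\le C\lambda^{1/2}\theta^{-2}s=C\theta^2s\,.
\]
Next, $\E_k\tr\Pi_K=\theta N$, and by \eqref{e.sampling},
\[
\E_k\tr(J_k\Pi_K)\le\theta\tr(\Pi J)+N/n\le2\lambda N\,.
\]
Therefore $\E_k\tr(R^K\Pi_K)\ge\theta N-C\theta^2s$. Also, $\E_k\|\Pi_K\|_\F^2\le\theta^2N+2\lambda N$ by \eqref{e.deloc}. The lemma follows on averaging the inequality
\[
\tr R^K\ge\|R^K\|_\F^2\ge2\theta^{-1}\tr(R^K\Pi_K)-\theta^{-2}\|\Pi_K\|_\F^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.lower}]
By \eqref{e.chain} and Lemma~\ref{l.modes},
\[
\delta(A)\ge c\sum_{k\le n/2}\frac{N\big((k/n)^8\big)}k-Cs\,.
\]
An eigenvalue $\lambda_l\le1/2$ contributes $1/k$ to the sum for each $k$ with $n\lambda_l^{1/8}\le k\le n/2$. Since $n\lambda_l^{1/8}\ge1$, its total contribution is at least $\frac18\log(1/\lambda_l)-\log4$. There are at most $2s$ such eigenvalues. The remaining ones contribute at most $2\sum_l(1-\lambda_l)^+\le2s$ to $\ell(A)$. So $\delta(A)\ge c\,\ell(A)-Cs$, and adding a large multiple of \eqref{e.Frobenius} completes the proof.
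\end{proof}

\section{Comparison by singular values}\label{s.spectral}

To apply Corollary~\ref{c.upper} to a Kronecker product, we must first give the factors a spectral gap. A change in $A$ is repeated $m$ times in $A\otimes B$, so we can only afford a change of size $1/m$.

\begin{lemma}\label{l.regular}
For $A\in\Omega_n$ and $m\ge2$, there exist $\tilde A\in\Omega_n$ and a diagonal matrix $E\succeq I$ such that
\[
A\le\tilde AE\,,\qquad m\log\det E\le C\delta(A)\,,\qquad s(\tilde A)\le s(A)\,,\qquad\Gamma_0(\tilde A)\le C\delta(A)\log m\,.
\]
\end{lemma}

\begin{proof}
If $s\le1/2$, then $\Gamma_0(A)\le2s$, and by \eqref{e.Frobenius} we can take $\tilde A=A$ and $E=I$. So assume that $s>1/2$, which implies $\tr D\le3s$. Let $d\coloneqq D\one$ and
\[
T\coloneqq\Big(I+D-\frac{dd^\top}{\tr D}\Big)^{-1},\qquad T_m\coloneqq\Big(1-\frac1m\Big)I+\frac1mT\,,\qquad\tilde A\coloneqq AT_m\,.
\]
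The matrix $D-dd^\top/\tr D$ is a Laplacian, so $T\one=\one$ and $0\prec T\preceq I$. By the Sherman--Morrison formula, $T$ is the sum of $(I+D)^{-1}$ and a matrix of rank one with nonnegative entries. Hence $\tilde A\in\Omega_n$ and $\tilde A\ge A(I-D/m)$. We take $E\coloneqq(I-D/m)^{-1}$, for which $m\log\det E\le2\tr D\le6s\le C\delta(A)$. Furthermore, $\tilde X\coloneqq\tilde A-J=XT_m$, so $s(\tilde A)\le s$.

We have
\[
I-\tilde X\tilde X^\top\succeq I-XT_mX^\top\succeq\tfrac1m\big(I-XTX^\top\big)\,.
\]
At most $2s$ eigenvalues of $\tilde X\tilde X^\top$ exceed $1/2$, and the others contribute at most $2s$ to $\Gamma_0(\tilde A)$. Since $0\preceq I-XTX^\top\preceq I$, it follows that
\begin{equation}\label{e.tilde}
\Gamma_0(\tilde A)\le2s+2s\log m-\log\det\big(I-XTX^\top\big)\,.
\end{equation}

Put $Q\coloneqq L+D-dd^\top/\tr D$, so that $T^{-1}-X^\top X=Q+J$. Then
\[
\det\big(I-XTX^\top\big)=\det T\cdot\det(Q+J)\,,\qquad\det T\ge\det(I+D)^{-1}\ge e^{-3s}\,.
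\]
Since $Q$ is symmetric and $Q\one=0$, its adjugate is $\det(Q+J)\,J$. Hence $\det(L+D)=\det(Q+J)\tr D/n$. Since $L+D\succeq I/n$, we also have $\det\mathcal L\le(1+n)\det(L+D)$. Thus
\[
\det(Q+J)\ge\frac{\det\mathcal L}{2\tr D}\ge\frac{e^{-\ell(A)}}{6s}\,.
\]
Now \eqref{e.tilde} gives $\Gamma_0(\tilde A)\le Cs\log m+\ell(A)$, and we conclude by Proposition~\ref{p.lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.spectral}]
Apply Lemma~\ref{l.regular} to $(A,m)$ and to $(B,n)$, obtaining $\tilde A$, $E$ and $\tilde B$, $E'$. Let
\[
\epsilon\coloneqq\frac{s(A)s(B)}{2mn}\le\frac12\,,\qquad M\coloneqq(1-\epsilon)\,\tilde A\otimes\tilde B+\epsilon J_{mn}\in\Omega_{mn}\,.
\]
Then $A\otimes B\le(1-\epsilon)^{-1}M(E\otimes E')$. By monotonicity of the permanent and Corollary~\ref{c.upper},
\[
\delta(A\otimes B)\le C\,\Gamma_0(M)+C\delta(A)+C\delta(B)+s(A)s(B)\,.
\]

Let $\sigma_i$ and $\tau_j$ be the singular values of $\tilde A$ and $\tilde B$ on the orthogonal complements of $\one$. Those of $M$ on $\one^\perp$ are $1-\epsilon$ times the numbers $\sigma_i$, $\tau_j$, and $\sigma_i\tau_j$. By convexity, $-\log(1-(1-\epsilon)t)\le t\log(1/\epsilon)$ for $t\in[0,1]$. So
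\[
\Gamma_0(M)\le\Gamma_0(\tilde A)+\Gamma_0(\tilde B)+s(A)s(B)\log(1/\epsilon)\,,
\]
where the last term is absent if $\epsilon=0$. Finally,
\[
s(A)s(B)\big(1+\log(1/\epsilon)\big)\le m\,s(A)\,\psi\Big(\frac{s(B)}m\Big)+n\,s(B)\,\psi\Big(\frac{s(A)}n\Big)\,.
\]
The theorem follows from Lemma~\ref{l.regular} and \eqref{e.Frobenius}.
\end{proof}

The proof of Theorem~\ref{t.main} is now complete.

\section{Factors of order two}\label{s.two}

For $m=2$, the conjectured value \eqref{e.Kvalue} is $2^{-n}\binom{2n}n\sim2^n/\sqrt{\pi n}$, and Bang's inequality corresponds to the constant $2^n$. The truth is asymptotic to one quarter of the latter. The example giving the lower bound below is, for $n=4$, the one in \cite[Remark~1.3]{KSY}.

\begin{theorem}
For all $n\ge2$,
\[
2^{n-2}+\frac12\le K_{2,n}\le\Big(1+\frac1n\Big)2^{n-2}\,.
\]
Brualdi's formula \eqref{e.Kvalue} holds for $m=2$ if and only if $n\le3$.
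\end{theorem}

\begin{proof}
Write $\prod_i\sum_ja_{ij}x_j=\sum_\alpha p_\alpha x^\alpha$. By scaling and continuity, it suffices to consider $B=\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$. Sorting the permutations by the columns of $A$ that the first copies of the rows use, we get
\[
\frac{\per(A\otimes B)}{(\per B)^n}=\sum_{\alpha\in\{0,1,2\}^n}p_\alpha\,p_{2\cdot\one-\alpha}\Big(\frac{2t}{1+t^2}\Big)^{\#\{j\,:\,\alpha_j\ne1\}}\,.
\]
This is largest at $t=1$.

Let $T$ run over the nonnegative integer matrices with all line sums $2$, regarded as bipartite multigraphs, and put $a^T\coloneqq\prod_{i,j}a_{ij}^{T_{ij}}$. Suppose that $T$ has $\nu$ components, of which $\nu_0$ are double edges. Then the coefficient of $a^T$ is $2^{\nu-\nu_0}$ in $(\per A)^2$, and it is $2^{n-\nu_0}$ in $\sum_\alpha p_\alpha p_{2\cdot\one-\alpha}$. Choosing $T$ at random with probability $2^{\nu-\nu_0}a^T/(\per A)^2$, we find that
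\[
K_{2,n}=2^n\sup_A\E\,2^{-\nu}\,.
\]
If $A$ is the sum of the identity and a cyclic permutation matrix, then $\nu$ equals $1$ or $n$, each with probability $1/2$. This gives the lower bound.

For the upper bound, we may take $A$ positive. Fix two columns $j\ne j'$, and let $\alpha^\pm\coloneqq\one\pm(e_j-e_{j'})$. A term of $p_{\alpha^+}p_{\alpha^-}$ is a two-coloring of the edges of some $T$, in which the colors alternate at every vertex except $j$ and $j'$. Both edges at $j$ have the first color, and both edges at $j'$ have the second. Such a coloring exists only if $j$ and $j'$ lie on the same cycle, and then it is unique on that cycle. Hence
\[
p_{\alpha^+}p_{\alpha^-}=\tfrac12\,\P(j\text{ and }j'\text{ lie in the same component})\,(\per A)^2\,.
\]
The binary quadratic form $p_{\{j,j'\}}$ of Section~\ref{s.lower} is stable, so $4p_{\alpha^+}p_{\alpha^-}\le(\per A)^2$. The probability above is therefore at most $1/2$.

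If the components of $T$ contain $n_1,\dots,n_\nu$ columns, summing over pairs of columns gives $\E\sum_in_i^2\le n(n+1)/2$. Since
\[
2^{-\nu}\le\frac1{2\nu}\le\frac1{2n^2}\sum_in_i^2\,,
\]
we obtain $\E\,2^{-\nu}\le(n+1)/(4n)$, which is the upper bound.

For $n=2$, the two bounds agree with the conjectured value $3/2$. For $n=3$, one checks that $2^{-\nu}=(\sum_in_i^2-1)/16$, so $K_{2,3}=5/2$, again as conjectured. For $n=4$, the lower bound $9/2$ exceeds the conjectured $35/8$. For $n\ge5$, we have $2^{-n}\binom{2n}n<2^{n-2}$, so the formula fails as well.
\end{proof}

We end with two problems that our methods do not settle.

\begin{question}
Can one take $n_0=3$ in the first assertion of Theorem~\ref{t.main}? Is $K_{2,n}=2^{n-2}+\frac12$ for every $n$?
\end{question}

\end{document}
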